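\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Pol}{\ensuremath{\mathsf{P}}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\polylog}{\operatorname{polylog}}
\title{Near-Optimal Traveling Salesman Tours Cannot Be Sparsified: Lower Bounds for Group Steiner Spanners}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Near-Optimal Tours Cannot Be Sparsified}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Can one discard, in polynomial time, all but a near-linear number of edges of a metric TSP instance and still keep a nearly optimal tour? Bil\`o, Gual\`a, Leucci, and Straziota asked this question in the more general form of \emph{group Steiner $(1+\varepsilon)$-spanners} with singleton groups.

We show that the answer is no, unless $\Pol=\NP$. For a fixed $\varepsilon>0$, a polynomial-time algorithm has to keep $n^{1+\Omega(1/\log\log n)}$ edges. For every $\delta>0$, it has to keep $n^{2-\delta}$ edges as soon as $\varepsilon$ is a suitable inverse power of $\log n$. Both bounds hold for graphic TSP and for $(1,2)$-TSP. Unless $\NP\subseteq\mathsf{coNP/poly}$, the second bound also holds for the number of bits of any approximate kernel.

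Finally, we prove that single-source group Steiner preservers with $k$ groups can require $\Omega(2^kn)$ edges. This matches the known upper bound and refutes a conjecture of the same authors.
\end{abstract}

\section{Introduction}

A traveling salesman tour on $n$ cities uses only $n$ of the $\binom n2$ available edges. Practical solvers exploit this by first selecting a few candidate edges per city, and then searching among those~\cite{Helsgaun}. The selection looks much easier than the search. It may keep many useless edges, it only has to retain one nearly optimal tour, and it does not have to say which edges form that tour.

Bil\`o, Gual\`a, Leucci, and Straziota~\cite{BGLS} study this task in the language of graph spanners. Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and non-negative edge weights, and let $R_1,\dots,R_k\subseteq V$ be \emph{groups} of required vertices. A \emph{group Steiner path} is a walk that meets every group, and $\sigma_G(s,t)$ is the minimum length of such a walk from $s$ to $t$. A spanning subgraph $H$ is a \emph{group Steiner $\alpha$-spanner} if $\sigma_H(s,t)\le\alpha\,\sigma_G(s,t)$ for all pairs of interest, and a \emph{preserver} if $\alpha=1$. In the \emph{singleton case} every group is a single vertex. If every vertex is a group, then $\sigma_G(s,s)$ is the length of an optimal tour.

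In the singleton case, they build $(1+\varepsilon)$-spanners with $O(n/\varepsilon^2)$ edges in time exponential in $k$. In polynomial time they obtain the same size with stretch $3/2+\varepsilon$. For arbitrary groups they give a single-source preserver with at most $2^kn$ edges. Their work leaves two questions:
\begin{itemize}
\item Does the singleton case admit a polynomial-time construction with stretch $1+\varepsilon$ and $f(\varepsilon)\,n\polylog n$ edges?
\item Can the factor $2^k$ for single-source preservers be lowered, as they conjecture?
\end{itemize}
The APX-hardness of TSP does not settle the first question. Approximating a tour remains hard on sparse graphs, so a sparse spanner need not reveal a good tour.

\subsection{Our results}

We answer both questions in the negative; see \Cref{tab:results}.

Our main result is \Cref{thm:main}. Unless $\Pol=\NP$, there is a constant $\varepsilon_0>0$ such that polynomial-time $(1+\varepsilon_0)$-spanners need $n^{1+\Omega(1/\log\log n)}$ edges. This exceeds $n\polylog n$. Moreover, no algorithm running in time $\operatorname{poly}(n,1/\varepsilon)$ achieves size $n^{2-\delta}\operatorname{poly}(1/\varepsilon)$, for any $\delta>0$. Thus, at a polynomial dependence on $1/\varepsilon$, the trivial exponent $2$ is optimal, even though spanners with $O(n/\varepsilon^2)$ edges exist. Both bounds already hold for one pair, in unweighted graphs where all vertices are required.

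\Cref{thm:kernel} extends the nearly quadratic bound from subgraphs to arbitrary encodings, and hence to approximate kernels for TSP. \Cref{thm:source} shows that the single-source preserver of~\cite{BGLS} is optimal up to a constant factor whenever $n\ge 8^{k+1}$.

\begin{table}[t]
\caption{Known upper bounds and the new lower bounds. Here $\varepsilon_0>0$ is an absolute constant, $\delta>0$ is arbitrary, and $c$ depends only on $\delta$.}
\label{tab:results}
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\multicolumn{5}{c}{(a) Singleton case}\\\hline
Stretch & Size & Building time & Assumption & Reference\\\hline
$1+\varepsilon$ & $O(n/\varepsilon^2)$ & FPT & -- & \cite{BGLS}\\
$3/2+\varepsilon$ & $O(n/\varepsilon^2)$ & polynomial & -- & \cite{BGLS}\\
$1+\varepsilon_0$ & needs $n^{1+\Omega(1/\log\log n)}$ edges & polynomial & $\Pol\ne\NP$ & \Cref{thm:main}\\
$1+\log^{-c}n$ & needs $n^{2-\delta}$ edges & polynomial & $\Pol\ne\NP$ & \Cref{thm:main}\\
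$1+\log^{-c}n$ & needs $n^{2-\delta}$ bits & polynomial & $\NP\not\subseteq\mathsf{coNP/poly}$ & \Cref{thm:kernel}\\\hline
\multicolumn{5}{c}{(b) Single-source, general group sizes}\\\hline
$1$ & at most $2^kn$ & FPT & -- & \cite{BGLS}\\
$1$ & needs $2^kn/16$ edges & any & -- & \Cref{thm:source}\\\hline
\end{tabular}
\end{table}

\subparagraph*{The idea of the proof.}
We start from a graph that is a union of many large induced matchings, and assign to each matching a partial assignment of a formula $\varphi$. We then attach a PCP of proximity, encoded by Hamiltonicity gadgets. It forces every nearly optimal tour to use most of one matching whose partial assignment extends to a solution of $\varphi$. A sparse subgraph cannot contain most of the edges of more than half of the matchings. A sparsifier therefore lets us discard half of the partial assignments while keeping an extendable one. Repeating this solves SAT.

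\subsection{Related work}

The closest earlier result is due to Jansen and Pieterse~\cite{JP}. Building on Dell and van Melkebeek~\cite{DvM}, they showed that Hamiltonicity cannot be compressed to $O(n^{2-\delta})$ bits unless $\NP\subseteq\mathsf{coNP/poly}$. Their construction places one input instance on a polynomially small fraction of the vertices, so it gives nothing for the errors considered here. We know of no earlier superlinear lower bound for these errors. With subexponential time one can list sparse subgraphs of which one contains an optimal tour~\cite{ALSX,KKN}.

Approximate kernels were introduced in~\cite{LPRS}. Fomin et al.~\cite{Fomin} connected them to graphs with many induced matchings, on the side of upper bounds for Vertex Cover.

Such graphs are named after Ruzsa and Szemer\'edi~\cite{RS}, whose construction uses Behrend's sphere argument~\cite{Behrend}. Nearly complete examples appear in~\cite{AMS}. For matchings of linear size, the best published construction we know has $n^{\Omega(1/\log\log n)}$ matchings and is due to Fischer et al.~\cite{FLNRRS}. Goel, Kapralov, and Khanna~\cite{GKK} proved communication lower bounds for matching by absorbing all vertices outside one induced matching. We borrow this idea. In their setting the matching is unknown because part of the input is unseen; in ours it is unknown because it is $\NP$-hard to identify.

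Pruning a list of partial assignments is a standard argument in the theory of membership comparable sets~\cite{BKS,Ogihara}. Our variable gadgets are the textbook ones~\cite{Sipser}, with a robust analysis in the spirit of Papadimitriou and Yannakakis~\cite{PY93}.

\section{Preliminaries}
\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $|H|$ for the number of edges of a graph $H$. We denote by $\pc(H)$ the minimum number of vertex-disjoint simple paths that cover all vertices of $H$. A single vertex counts as a path. A matching is \emph{induced} if its endvertices span no other edge.

\begin{definition}
An \emph{$\varepsilon$-sparsifier of size $f$} is a polynomial-time algorithm that maps every Hamiltonian graph $G$ on $n$ vertices to a spanning subgraph $H$ with $|H|\le f(n)$ and $\pc(H)\le\varepsilon n+1$. The error $\varepsilon$ may depend on $n$.
\end{definition}

This is the weakest of the tasks that we consider, by the following observation.

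\begin{observation}\label{obs:cover}
Give weight $1$ to the edges of $G$ and weight at least $2$ to all other pairs. If a closed walk of weight at most $(1+\varepsilon)n$ visits all vertices, then the edges of $G$ that it uses contain a cover by at most $\varepsilon n+1$ vertex-disjoint paths.
\end{observation}
\begin{proof}
Let the walk have $\ell$ edges, $h$ of which are not in $G$. Then $(\ell-n)+h\le\varepsilon n$. Open the walk into a sequence of $\ell$ vertices, delete its $\ell-n$ repeated occurrences, and cut it at the edges not in $G$. Each operation adds at most one piece.
\end{proof}

Hence a polynomial-time construction of singleton group Steiner $(1+\varepsilon)$-spanners, even just for the pair $(s,s)$, is an $\varepsilon$-sparsifier. An $\varepsilon$-sparsifier is also obtained from any algorithm that selects pairs containing a $(1+\varepsilon)$-approximate tour in the shortest path metric of $G$, or in its $(1,2)$-metric.

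\subsection{Graphs with many large induced matchings}

We need a variant of the constructions in~\cite{Behrend,FLNRRS} that has an adjustable density and a small description. For a matching $M$ with an ordered list of $r$ edges and $b\in\{0,1\}^r$, let $M[b]$ consist of the edges at the positions where $b$ is $1$.

\begin{lemma}\label{lem:rs}
Let $d\ge2$ be even, let $q\ge10$ be an integer, and set
\[
N=2(2dq)^d,\qquad r=\Big\lfloor\frac{N}{16q^2}\Big\rfloor,\qquad \tau=\Big\lfloor\frac{(q/5)^d}{dq^2}\Big\rfloor .
\]
In time $N^{O(1)}$ one can build a bipartite graph $B$ on $N$ vertices whose edges are partitioned into induced matchings $M_1,\dots,M_\tau$ of $r$ edges each. One can also build a circuit of size $N\polylog N$ that maps $(j,b)$ to the indicator vector of the endvertices of $M_j[b]$.
\end{lemma}
\begin{proof}
At least $q^d/(dq^2)$ vectors of $[q]^d$ have the same squared norm $\rho\in[d,dq^2]$. The number of $u\in\mathbb Z^d$ with $\|u\|^2\le d$ is at most
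\[
\sum_{u\in\mathbb Z^d}e^{d-\|u\|^2}=\Big(e\sum_{i\in\mathbb Z}e^{-i^2}\Big)^d<5^d .
\]
So we can greedily pick $\tau$ of these vectors with pairwise squared distances larger than $d$. Any two picked vectors $v\ne v'$ satisfy
\begin{equation}\label{eq:ip}
-\rho\le\langle v',v\rangle-\rho<-d/2 .
\end{equation}

Each side of $B$ is a copy of $X=[2dq]^d$. Fix a picked vector $v$. At least $(1-\frac1{2d})^d|X|\ge|X|/2$ points $x\in X$ have $x+v\in X$. For a uniform $\theta\in\mathbb Z_{2\rho}$, the condition
\[
(\langle x,v\rangle-\theta)\bmod 2\rho<d/2
\]
holds with probability $d/(4\rho)\ge1/(4q^2)$. Hence, for some $\theta$, at least $r$ of these points satisfy it. Let $A_v$ consist of the first $r$ of them in lexicographic order. The matching of $v$ joins each $x\in A_v$ on the left to $x+v$ on the right. An edge determines its vector, so the matchings are edge-disjoint.

Suppose that an edge $(x,x+v')$ with $v'\ne v$ joins $A_v$ to $A_v+v$. Then $x$ and $x+v'-v$ are both in $A_v$. So $\langle v',v\rangle-\rho$ is congruent modulo $2\rho$ to an integer of absolute value less than $d/2$. This contradicts~\eqref{eq:ip}, because $d/2\le\rho$. The matchings are therefore induced.

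Given the table of the pairs $(v,\theta)$, a multitape Turing machine computes the indicator vector in time $N\polylog N$. It looks up entry $j$ and scans each side in lexicographic order, reading the next bit of $b$ at each endvertex of $M_j$. Both sides list the edges in the same order, as translations preserve the lexicographic order. The simulation of~\cite{PF} turns the machine into a circuit, in which we hard-wire the table.
\end{proof}

\subsection{Robust formulas}

We use the quasi-linear assignment testers of Dinur~\cite{Dinur}, which build on~\cite{BSS}; see also~\cite{GM}.

\begin{theorem}[\cite{Dinur}]\label{thm:tester}
There are a constant $\beta>0$, a finite alphabet $\Sigma$, and a polynomial-time algorithm with the following property. It maps a Boolean circuit $\Phi$ to $m\le|\Phi|\polylog|\Phi|$ binary constraints on the inputs of $\Phi$ and on auxiliary variables over $\Sigma$. Every accepted input extends to an assignment that satisfies all constraints. If an input has relative Hamming distance at least $\eta$ from all accepted inputs, then each of its extensions violates at least $\beta\eta m$ constraints.
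\end{theorem}

Our circuits have $N$ \emph{main} inputs, at most $N$ further inputs, and size at least $N$. A set $Z\subseteq[N]$ is \emph{feasible} if its indicator vector is the main part of an accepted input. The next lemma applies the expander replacement of~\cite{PY91}.

\begin{lemma}\label{lem:formula}
From such a circuit $\Phi$ one can compute in polynomial time an integer $\lambda\le(|\Phi|/N)\polylog|\Phi|$ and a CNF formula $F$ with distinguished variables $z_{u,i}$, for $u\in[N]$ and $i\in[\lambda]$. The formula has $O(\lambda N)$ variables, each occurring $O(1)$ times. If $\Phi$ is satisfiable, then:
\begin{enumerate}[(a)]
\item for every feasible $Z$, some satisfying assignment of $F$ sets $z_{u,i}$ to true exactly when $u\in Z$;
\item for every assignment that violates $\Delta$ clauses, there is a feasible $Z$ such that all but $O(\Delta)$ of the variables $z_{u,i}$ are true exactly when $u\in Z$.
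\end{enumerate}
\end{lemma}
\begin{proof}
Apply \Cref{thm:tester} and encode each auxiliary variable by $O(1)$ bits. Repeat all constraints equally often so that $m\ge N$. Let $\lambda=\lceil m/N\rceil$, so that $m\le\lambda N\le2m$.

Replace every Boolean variable by a \emph{cloud} with one fresh variable per constraint in which it occurs. Add $z_{u,1},\dots,z_{u,\lambda}$ to the cloud of the main input $u$. On each cloud place a constant-degree graph with edge expansion at least $1$, and add an equality constraint for each of its edges. Writing every constraint as $O(1)$ clauses gives $F$. The size bounds and (a) are immediate.

For (b), give each original variable the majority value of its cloud. By expansion, at most $\Delta$ cloud variables disagree with their majority. So the majority assignment violates at most $2\Delta$ of the $m$ original constraints. Since $\Phi$ has at most $2N$ inputs, this assignment differs from some accepted input in at most $4\Delta N/(\beta m)$ of them. Let $Z$ be the corresponding feasible set. The number of exceptional variables $z_{u,i}$ is at most $\Delta+4\Delta\lambda N/(\beta m)\le(1+8/\beta)\Delta$.
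\end{proof}

\section{Group Steiner spanners in the singleton case}

\subsection{A graph whose short tours select a feasible set}

Let $B$ be a bipartite graph with vertex set $[N]$. Let $\Phi$ be a circuit as above, all of whose feasible sets have exactly $r$ vertices on each side of $B$. Take $F$ and $\lambda$ from \Cref{lem:formula}. We first build a digraph $D$.

\begin{description}
\item[Clauses and ports.] There is a vertex for each clause of $F$. There is also a vertex $p_{u,i}$, called a \emph{port}, for each unit clause $\neg z_{u,i}$. These unit clauses are not part of $F$. A port is \emph{left} or \emph{right} according to the side of $u$.
\item[Gadgets.] A variable with $h$ occurrences, counting its unit clause if it has one, gets a path
\[
e,\ g_0,\ a_1,\ b_1,\ g_1,\ \dots,\ a_h,\ b_h,\ g_h,\ e'
\]
with arcs in both directions. We call $e,e'$ its \emph{ends} and the $g_j$ its \emph{guards}. Let $c$ be the clause vertex or port of the $j$-th occurrence. We add the arcs $a_j\to c\to b_j$ if the occurrence is positive, and $b_j\to c\to a_j$ if it is negative. The gadgets are ordered arbitrarily, and both ends of each gadget have arcs to both ends of the next.
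\item[Connectors.] There are vertices $o_0,\dots,o_{\lambda r}$. Both ends of the last gadget have arcs to $o_0$, and $o_{\lambda r}$ has arcs to both ends of the first gadget. For $j\in[\lambda r]$, there is an arc from $o_{j-1}$ to every left port, and from every right port to $o_j$.
\item[Copies.] For each edge $(u,u')$ of $B$ with $u$ on the left, and each $i\in[\lambda]$, there is an arc $p_{u,i}\to p_{u',i}$. We call it a \emph{copy} of that edge.
\end{description}

The undirected graph $G$ replaces each vertex $v$ of $D$ by a path $v^-,v^0,v^+$, and each arc $u\to v$ by the edge $(u^+,v^-)$. We identify arcs with their edges. The graph $G$ is connected, and we let $n$ be its number of vertices.

\begin{lemma}\label{lem:select}
There is an absolute constant $\kappa\ge1$ such that, if $\Phi$ is satisfiable, then $\lambda N\le n\le\kappa\lambda N$ and:
\begin{enumerate}[(a)]
\item if $B[Z]$ has a perfect matching for some feasible $Z$, then $G$ is Hamiltonian;
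\item for every spanning subgraph $H$ of $G$, there is a feasible $Z$ such that $H$ contains at least $\lambda r-\kappa\pc(H)$ copies of edges of $B[Z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds on $n$ follow from \Cref{lem:formula} and $r\le N$.

For (a), take the assignment of \Cref{lem:formula}(a). Traverse the gadgets in order, rightwards (from $e$ to $e'$) for true variables and leftwards for false ones. Visit each clause of $F$ by a detour from one of its true literals. Visit each port $p_{u,i}$ with $u\notin Z$ by a detour from the gadget of $z_{u,i}$. The remaining ports are paired up by the $\lambda r$ copies of the edges of the perfect matching. Insert one pair between every two consecutive connectors. This is a Hamiltonian cycle of $D$, and it gives one of $G$.

For (b), fix a cover of $H$ by $\Delta=\pc(H)$ paths, and call its edges \emph{used}. A vertex $v$ of $D$ is \emph{good} if each of $v^-,v^0,v^+$ meets two used edges. At most $2\Delta$ vertices are not good. A good vertex has exactly one used entering arc and one used leaving arc, and any vertex has at most two of each. Two good vertices cannot be joined by used arcs in both directions, since the cover has no cycle. A gadget is \emph{intact} if all its vertices are good.

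\subparagraph*{Intact gadgets.}
In an intact gadget, each guard is entered from one of its two neighbors and left towards the other. We claim that all guards are crossed in the same direction. Consider consecutive vertices $g,a,b,g'$, and let $c$ be the clause vertex or port attached to $a$ and $b$.

If $g\to a$ and $g'\to b$ are used, then neither $a$ nor $b$ can be left along the gadget. Both would need an arc to $c$, but only one of them has such an arc. If $a\to g$ and $b\to g'$ are used, then neither $a$ nor $b$ can be entered along the gadget. Both would need an arc from $c$, which is again impossible. This proves the claim.

Set the variable of an intact gadget to true if its guards are crossed rightwards, and to false otherwise. Set all other variables arbitrarily. Then:
\begin{quote}
$(\ast)$ If a used arc goes from an intact gadget to $c$, then the corresponding literal is true, and a used arc returns from $c$ to that gadget.
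\end{quote}
Indeed, in the rightward case $g\to a$ and $b\to g'$ are used. So the arc to $c$ leaves $a$, and the occurrence is positive. Now $b$ can be entered neither from $a$ nor from $g'$, so it is entered from $c$. The leftward case is symmetric.

By $(\ast)$, a clause of $F$ is satisfied if its vertex is good and the gadgets of its variables are intact. Each variable occurs $O(1)$ times, so only $O(\Delta)$ clauses are violated. Let $Z$ be the feasible set given by \Cref{lem:formula}(b).

\subparagraph*{Counting copies.}
Call $p_{u,i}$ \emph{selected} if $u\in Z$. Call it \emph{regular} if it is good, the gadget of $z_{u,i}$ is intact, and $z_{u,i}$ is true exactly when $u\in Z$. The number $I$ of irregular ports is $O(\Delta)$. By $(\ast)$, a regular selected port is not entered from its gadget.

Therefore at least $\lambda r-I$ selected left ports are entered from connectors. At most $\lambda r+2\Delta$ used arcs leave $o_0,\dots,o_{\lambda r-1}$. Hence at most $I+2\Delta$ unselected left ports are entered from connectors.

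Likewise, at least $\lambda r-I$ selected right ports are entered by used copies. Consider those of these copies whose tail is not selected. At most $2I$ of them have an irregular tail. A regular tail is not entered from its gadget, since by $(\ast)$ its only used leaving arc would return there. It is thus entered from a connector, which accounts for at most $I+2\Delta$ further copies. The remaining copies join two selected ports, and there are at least $\lambda r-4I-2\Delta$ of them.
\end{proof}

\subsection{Lower bounds on the number of edges}

We now use a sparsifier to decide whether a CNF formula $\varphi$ is satisfiable. We may assume that its size $|\varphi|$ is larger than any fixed constant. Let $d$ be the least even integer with $(2d)^d\ge|\varphi|$. We will choose $q$ with $10\le q\le d^{O(1)}$. Take $B$, $N$, $r$, and $\tau$ from \Cref{lem:rs}. Then $N=|\varphi|^{O(1)}$ and $\tau|\varphi|\le q^d(2d)^d\le N$.

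A \emph{prefix} assigns values to an initial segment of the variables of $\varphi$. It is \emph{extendable} if some satisfying assignment agrees with it. The algorithm maintains a list $\pi_1,\dots,\pi_\tau$ of prefixes of equal length, with repetitions allowed. Initially they are all empty. It performs one round per variable of $\varphi$:
\begin{enumerate}
\item Build a circuit $\Phi$ that accepts $(z,j,y)$ if and only if $z$ is the indicator vector of the endvertices of $M_j$, and $y$ is a satisfying assignment of $\varphi$ that extends $\pi_j$. Its main inputs are $z$.
\item Build $G$ from $B$ and $\Phi$, and run the sparsifier on $G$ to obtain $H$.
\item Call $j$ \emph{heavy} if $H$ contains at least $\lambda r/2$ copies of edges of $M_j$. Reject if no index is heavy, or if more than $\tau/2$ are.
\item Replace the list by both one-variable extensions of every $\pi_j$ with $j$ heavy. Pad it to length $\tau$ by repetition.
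\end{enumerate}
At the end, the algorithm accepts if the list contains a satisfying assignment. It clearly never accepts an unsatisfiable formula.

By \Cref{lem:rs} and $\tau|\varphi|\le N$, the circuit $\Phi$ has size $N\polylog N$. Hence $\lambda\le\polylog N$ and $N\le n\le N\polylog N$, and the algorithm runs in polynomial time.

\begin{lemma}\label{lem:prune}
Suppose that the error $\varepsilon$ and the size $f$ of the sparsifier satisfy
\begin{equation}\label{eq:cond}
\varepsilon\le\frac1{128\kappa^2q^2}\qquad\text{and}\qquad f(n)\le\frac{n\tau}{128\kappa q^2}
\end{equation}
in every round. If $\varphi$ is satisfiable, then the algorithm accepts.
\end{lemma}
\begin{proof}
We show that the list always contains an extendable prefix. This holds initially, so assume it at the start of a round. The feasible sets of $\Phi$ are the vertex sets of the matchings $M_j$ with $\pi_j$ extendable. By \Cref{lem:select}(a), $G$ is Hamiltonian, and so $\pc(H)\le\varepsilon n+1$.

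We have $\lambda r\ge\lambda N/(32q^2)\ge n/(32\kappa q^2)$. Since $\varphi$ is large, also $n\ge128\kappa^2q^2$. Thus~\eqref{eq:cond} gives
\[
\kappa\pc(H)\le\lambda r/2\qquad\text{and}\qquad|H|\le\lambda r\tau/4 .
\]
By \Cref{lem:select}(b), there is an index $j$ with $\pi_j$ extendable such that $H$ contains at least $\lambda r/2$ copies of edges spanned by the vertices of $M_j$. As $M_j$ is induced, these edges belong to $M_j$, so $j$ is heavy. The matchings are edge-disjoint, so at most $|H|/(\lambda r/2)\le\tau/2$ indices are heavy. The algorithm therefore does not reject, and one of the two extensions of $\pi_j$ is extendable.
\end{proof}

It remains to choose $q$. First let $q=10$. The first condition in~\eqref{eq:cond} then holds for the constant $\varepsilon_0=1/(12800\kappa^2)$. Moreover $\log n=\Theta(d\log d)$ and $\tau=\lfloor2^d/(100d)\rfloor$, so $\tau=n^{\Omega(1/\log\log n)}$. The second condition thus holds for $f(n)=O(n^{1+c_0/\log\log n})$, where $c_0>0$ is a small constant.

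Next let $q=d^a$ for a fixed integer $a\ge1$. Then
\begin{equation}\label{eq:param}
\log n=(a+1+o(1))\,d\log d,\qquad \tau=n^{1-\frac1{a+1}-o(1)},\qquad q^2\le(\log n)^{2a}.
\end{equation}
For $a=\lceil1/\delta\rceil$, both conditions hold with $\varepsilon=(\log n)^{-2a-1}$ and $f(n)=O(n^{2-\delta})$. Together with \Cref{obs:cover}, this proves our main result.

\begin{theorem}\label{thm:main}
Assume $\Pol\ne\NP$.
\begin{enumerate}[(i)]
\item There are constants $\varepsilon_0,c_0>0$ such that no $\varepsilon_0$-sparsifier has size $O(n^{1+c_0/\log\log n})$.
\item For every $\delta>0$ and $c=2\lceil1/\delta\rceil+1$, no $(\log n)^{-c}$-sparsifier has size $O(n^{2-\delta})$.
\end{enumerate}
The same bounds hold for polynomial-time constructions of group Steiner $(1+\varepsilon)$-spanners in the singleton case, even for one pair in an unweighted graph. They also hold for selecting edges that contain a $(1+\varepsilon)$-approximate tour in a graphic metric or a $(1,2)$-metric.
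\end{theorem}

Applying (ii) with $\delta/2$ rules out size $n^{2-\delta}\operatorname{poly}(1/\varepsilon)$ in time $\operatorname{poly}(n,1/\varepsilon)$. The theorem extends to randomized algorithms with success probability $2/3$, assuming $\NP\ne\mathsf{RP}$. In each round, take the union of the outputs of $O(\log|\varphi|)$ independent runs, discarding those that are too large. Both bounds absorb this factor, after halving $c_0$.

\subsubsection*{A corresponding lower bound for kernels}

An algorithm might encode a graph in few bits without outputting a subgraph. To cover this, we use the \emph{oracle protocols} of~\cite{DvM}. A polynomial-time player holds the input and talks to an all-powerful player who does not see it. The \emph{cost} is the number of bits sent by the first player.

We consider the problem of distinguishing Hamiltonian graphs from graphs with $\pc(G)>\varepsilon n+1$. A $(1+\varepsilon)$-approximate kernel for graphic TSP or $(1,2)$-TSP gives a protocol whose cost is its size. The first player sends the kernel, receives an optimal solution, lifts it to a tour, and compares its length with $(1+\varepsilon)n$. This is correct by \Cref{obs:cover}.

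We use the Complementary Witness Lemma of~\cite{DvM}. For 3-SAT it states the following. Let $T=T(\ell)\ge1$ be polynomially bounded. Suppose that a protocol of cost $O(T\log T)$ decides whether any of at most $T$ given formulas, each of at most $\ell$ bits, is satisfiable. Then $\NP\subseteq\mathsf{coNP/poly}$.

Fix $\delta>0$ and $a=\max\{2,\lceil2/\delta\rceil\}$. For large $\ell$, let $d$ be the least even integer with $(2d)^d\ge\ell$, let $q=d^a$, and take $B$ from \Cref{lem:rs}. Let $r'=\lfloor r/2\rfloor$.

Spielman's codes~\cite{Spielman} have constant rate, constant relative distance, and linear-size encoding circuits. Take one with block length $r'$, padding if necessary. Replace each bit by $01$ or $10$, and append a $0$ if $r$ is odd. This gives a map $E\colon\{0,1\}^K\to\{0,1\}^r$ with $K=\Omega(r)$. Every codeword has $r'$ ones, and two distinct codewords share at most $(1-\gamma)r'$ ones, for a constant $\gamma>0$.

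Set $T=\tau\lfloor K/\ell\rfloor$, which is polynomially bounded in $\ell$. Pad the input to exactly $T$ formulas of exactly $\ell$ bits, using unsatisfiable formulas. Pack them into strings $x_1,\dots,x_\tau\in\{0,1\}^K$. Let $B'$ be the spanning subgraph of $B$ with edge set $\bigcup_jM_j[E(x_j)]$.

Let $\Phi$ accept $(z,j,x,i,y)$ if and only if $z$ is the indicator vector of the endvertices of $M_j[E(x)]$, and $y$ satisfies the $i$-th formula packed in $x$. Here $x$ is an arbitrary string in $\{0,1\}^K$, so $\Phi$ is satisfiable. Since $\ell\le N^{1/(a+1)+o(1)}$, the circuit has at most $N$ further inputs and size $N\polylog N$. Build $G$ from $B'$ and $\Phi$, with $r'$ in place of $r$. Let $\varepsilon=(\log n)^{-2a-1}$.

If $x_j$ contains a satisfiable formula, then the endvertices of $M_j[E(x_j)]$ form a feasible set with a perfect matching in $B'$. So $G$ is Hamiltonian.

Conversely, suppose that $\pc(G)\le\varepsilon n+1$. By~\eqref{eq:param}, we have $\kappa\pc(G)<\gamma\lambda r'$. Apply \Cref{lem:select}(b) with $H=G$. It gives a feasible set $Z$, arising from some $j$ and $x$, such that $B'[Z]$ has more than $(1-\gamma)r'$ edges. Since $M_j$ is induced in $B$, all these edges lie in $M_j[E(x)]\cap M_j[E(x_j)]$. Hence $x=x_j$, and $x_j$ contains a satisfiable formula.

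Finally,~\eqref{eq:param} gives $T\ge n^{2-2/(a+1)-o(1)}$, so $n^{2-\delta}=o(T)$. We have shown the following.

\begin{theorem}\label{thm:kernel}
Assume $\NP\not\subseteq\mathsf{coNP/poly}$. For every $\delta>0$ there is a constant $c$ such that, for $\varepsilon=(\log n)^{-c}$, no oracle protocol of cost $O(n^{2-\delta})$ distinguishes Hamiltonian graphs from graphs with $\pc(G)>\varepsilon n+1$. In particular, neither graphic TSP nor $(1,2)$-TSP has a $(1+\varepsilon)$-approximate kernel with $O(n^{2-\delta})$ bits.
\end{theorem}

\section{Single-source group Steiner preservers}

We now allow arbitrary groups. The idea is that $k$ groups can simulate $2^k$ different sources. We attach these sources to a grid in the style of Coppersmith and Elkin~\cite{CE}, where each source uses its own slope.

Let $h=2^k$, $n\ge8h^3$, and $Y=\lfloor n/(4h)\rfloor\ge2h^2$. Number the sets $C\subseteq[k]$ by distinct integers $m_C\in\{0,\dots,h-1\}$. The graph has a source $s$, a vertex $a_C$ for every $C$, grid vertices $(i,y)$ for $0\le i\le h$ and $0\le y<Y$, and targets $t_{C,y}$ for every $C$ and $h^2\le y<Y$. These are at most $4hY\le n$ vertices. We reach exactly $n$ by attaching leaves to $s$ with edges of weight $1$. The groups are
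\[
R_j=\{a_C: j\in C\}\cup\{t_{C,y}: j\notin C\},\qquad j\in[k].
\]

Set $U=2hY$, $U'=(h+1)U$, and $W=(k+1)U'$. For $0\le\Delta<h$, we join $(i,y)$ to $(i+1,y+\Delta)$ with weight $U+\Delta^2$ whenever both vertices exist. There are also three families of \emph{heavy} edges:
\begin{itemize}
\item $s$ is joined to every $a_C$ with weight $W+|C|U'$;
\item every $a_C$ is joined to every $(0,y)$ with weight $W+2m_Cy$;
\item every $t_{C,y}$ is joined to $(h,y)$ with weight $W$.
\end{itemize}

Fix a target $t=t_{C,y}$ and write $m=m_C$. Let $\pi_t$ be the path
\[
s,\ a_C,\ (0,y-hm),\ (1,y-(h-1)m),\ \dots,\ (h,y),\ t .
\]
It meets every group. Since $2my-hm^2<U$, its length is
\begin{equation}\label{eq:len}
3W+|C|U'+hU+2my-hm^2\;<\;3W+|C|U'+(h+1)U\;=\;3W+(|C|+1)U'\;\le\;4W .
\end{equation}

We claim that $\pi_t$ is the only shortest group Steiner path from $s$ to $t$. Let $\pi$ be any shortest one. It does not visit the added leaves. Each heavy family separates $s$ from $t$, so by~\eqref{eq:len} the walk $\pi$ uses exactly one edge of each family, once. Its only required vertices are therefore $t$ and a single $a_{C'}$. To meet all groups it needs $C'\supseteq C$, and~\eqref{eq:len} gives $|C'|\le|C|$. So $C'=C$.

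By~\eqref{eq:len} again, $\pi$ uses exactly $h$ grid edges, with some increments $\Delta_1,\dots,\Delta_h$. Its length is then $3W+|C|U'+hU$ plus
\[
\sum_i\Delta_i^2+2m\Big(y-\sum_i\Delta_i\Big)=2my-hm^2+\sum_i(\Delta_i-m)^2 .
\]
Hence every $\Delta_i$ equals $m$, which proves the claim.

A preserver must thus contain every path $\pi_t$. A grid edge of $\pi_t$ determines both $C$ and $y$, so different targets use different grid edges. In total they use $h\cdot h(Y-h^2)\ge h^2Y/2\ge hn/16$ edges.

\begin{theorem}\label{thm:source}
For all $k\ge1$ and $n\ge8^{k+1}$, there is a weighted graph with $n$ vertices and $k$ groups whose single-source group Steiner preservers all have at least $2^kn/16$ edges.
\end{theorem}

In particular, $k=\Theta(\log n)$ groups can force $\Omega(n^{4/3})$ edges, so no bound of the form $\operatorname{poly}(k)\,n$ holds.

\section{Conclusions}

For constant $\varepsilon$ we have not determined the optimal size, and we do not prove a bound of the form $n^{1+\Omega(1)}$. Our argument is limited by the known graphs with induced matchings of linear size. Any polynomial-time constructible family with $N^{\Omega(1)}$ such matchings would give that bound by the same proof, with the matchings hard-wired into $\Phi$.

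These graphs also appear on the side of upper bounds. A subgraph $H$ is an \emph{$\eta$-matching cover} of $G$ if, between any two disjoint vertex sets, its maximum matching is within $\eta n$ of that of $G$. Suppose that $G$ is Hamiltonian, and split the vertices of a Hamiltonian path into $\ell$ classes by their position modulo $\ell$. The union of maximum matchings of $H$ between consecutive classes $1,\dots,\ell$ consists of disjoint paths. This gives $\pc(H)\le n/\ell+\ell+\ell\eta n$, so matching covers meet the guarantee of a sparsifier with error $O(\sqrt\eta)$.

The size of matching covers is governed by Ruzsa--Szemer\'edi graphs~\cite{GKK}, and covers with $o(n^2)$ edges can be found in polynomial time~\cite{ABKL}. Can covers of nearly optimal size be found in polynomial time? And what is the smallest stretch at which near-linear singleton spanners can be built in polynomial time? It lies between $1+\varepsilon_0$ and the $3/2+\varepsilon$ of~\cite{BGLS}.

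\end{document}
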